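\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\uD}{\underline D}
\newcommand{\uH}{\underline H}
\newcommand{\oH}{\overline H}
\newcommand{\uw}{\underline\omega}
\newcommand{\ow}{\overline\omega}

\begin{document}

\title[Spreading speeds by Gaussian subsolutions]{Spreading speeds of heterogeneous KPP lattice systems by Gaussian subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang and Zhou proved that the solutions of the KPP-type lattice system
\[
\dot u_i=d_i'(u_{i+1}-u_i)+d_i(u_{i-1}-u_i)+f(i,u_i)
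\]
spread no slower than $\uw$ and no faster than $\ow$, two speeds defined through generalized principal eigenvalues. Their proof uses homogenization and viscosity solutions. We give a short, self-contained proof under the same hypotheses, by comparison with explicit functions. The main subsolution is a maximum of moving Gaussians, each multiplied by a test function taken from the definition of $\uw$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\dot u_i=d_i'(u_{i+1}-u_i)+d_i(u_{i-1}-u_i)+f(i,u_i),\quad t>0,\ i\in\Z,\\
&0\le u_i(0)\le1,\quad \{i:u_i(0)\ne0\}\ \text{is finite and nonempty}.
\end{aligned}
\right.
\end{equation}
The rates $d_i,d_i'$ lie between two positive constants and $f$ is of KPP type. No periodicity or recurrence in $i$ is assumed.

For the homogeneous reaction-diffusion equation of Fisher \cite{F} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}, the existence of a spreading speed is due to Aronson and Weinberger \cite{AW}. Periodic media were treated by G\"artner and Freidlin \cite{GF}, and in frameworks that include lattices by Weinberger \cite{W} and by Liang and Zhao \cite{LZhao}.

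For general media on the line, Berestycki and Nadin \cite{BN} bounded the lower and upper spreading speeds by means of two generalized principal eigenvalues; see \cite{BN2} for higher dimensions. Their test functions are only required to satisfy $\ln\phi(x)=o(x)$. This freedom is needed in random media, and it makes the lower bound delicate. Liang and Zhou \cite{LZ} proved the corresponding theorem for \eqref{eq}, which is Theorem \ref{main} below, and they treated nonlocal dispersal in \cite{LZ2}.

As far as we know, all existing proofs of the lower bound in this generality follow the scheme of \cite{BN}, which builds on \cite{ES,E}. In \cite{LZ} one takes a half-relaxed limit of $\varepsilon\ln u(t/\varepsilon,[x/\varepsilon])$, shows that it is a viscosity supersolution of a Hamilton--Jacobi equation, and estimates it by a convex conjugate. For several steps the reader is referred to \cite{BN}. The argument is then repeated in the negative direction, and it ends with a Liouville-type argument for limits of translated solutions.

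In this paper we replace all of this by two explicit subsolutions. We also dispense with the ordering of the two eigenvalues and with their continuity. The first subsolution is a Gaussian at rest. It shows that a small value of $u$ at a site grows to nearly $1$ in logarithmic time. The second moves at a given speed $\omega<\uw$ and delivers a value $e^{-o(j)}$ to the site $j$ by the time $j/\omega+o(j)$.

Here is the idea of the second construction. For each decay rate $p$, the definition of $\uw$ provides a subsolution $\phi^p_ie^{-p(i-\omega t)}$ of the linearized system, but none of these is localized. A wide Gaussian is localized, but it runs through all decay rates. We reconcile the two by the identity
\[
e^{-\frac\ell2y^2}=\max_{p\in\R}\ e^{-\frac\ell2[y^2+(y-p)^2]},\qquad y=\frac{i-x_0-\omega t}{\ell}.
\]
The term with index $p$ is the largest at $y=p$, and its decay rate in $i$ at that point is $p$. We restrict $p$ to a grid and multiply this term by $\phi^p$. If $\ell$ is large compared with $|\ln\phi^p|$, the term can still be the largest only near $y=p$, where it is a subsolution. Hence the maximum is a subsolution everywhere.

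The closest earlier construction known to us is that of Nadin and Rossi \cite[Section 4.1]{NR}. To rule out slow transition waves, they patch together finitely many subsolutions with slightly different exponential rates. Here the Gaussian form makes the patching automatic, and the free width $\ell$ absorbs unbounded test functions. Multiplying a slowly varying profile by a corrector is the idea of Evans's perturbed test function method \cite{E}, and envelopes of paraboloids are a standard device for viscosity solutions \cite{CIL}. Gaussian subsolutions were used for the hair-trigger effect by Finkelshtein and Tkachov \cite{FT}. For a recent direct construction in spatially homogeneous, time-dependent media, see Jin and Zhou \cite{JZ}. No result from these papers is used in the proofs below.

\section{Preliminaries: hypotheses, definitions and the theorem}

Write $c_i=f_s'(i,0)$. We make the assumptions of \cite{LZ}:
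\begin{itemize}
\item[(H1)] $0<\uD\le d_i,d_i'\le D<\infty$ for all $i$;
\item[(H2)] $f(i,0)=f(i,1)=0$, $\sup_i\|f(i,\cdot)\|_{C^{1+\gamma}([0,1])}<\infty$ for some $\gamma>0$, and $0<\inf_kf(k,s)\le f(i,s)\le c_is$ for all $i$ and all $s\in(0,1)$;
\item[(H3)] there are $\varepsilon_0>0$ and $n_0\in\mathbf N$ such that
$c_i-\big(\sqrt{d_i'}-\sqrt{d_i}\big)^2\ge\varepsilon_0$ for $|i|\ge n_0$.
\end{itemize}
Let $M=\sup_{i,s}|f_s'(i,s)|$, so that $0<c_i\le M$. Solutions of \eqref{eq} take their values in $[0,1]$, where $f$ is defined.

\begin{prop}\label{pf}
{\rm 1)} For each $\eta>0$ there is $\delta(\eta)\in(0,1)$ such that $f(i,s)\ge(c_i-\eta)s$ for all $i$ and $0\le s\le\delta(\eta)$.

{\rm 2)} For each $\theta\in(0,1)$, the number $\mu(\theta):=\inf\{f(i,s)/s:\ i\in\Z,\ 0<s\le\theta\}$ is positive.
\end{prop}

We use the operators
\begin{gather*}
(A\phi)_i=d_i'(\phi_{i+1}-\phi_i)+d_i(\phi_{i-1}-\phi_i),\qquad(\cL\phi)_i=(A\phi)_i+c_i\phi_i,\\
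(L_p\phi)_i=e^{-pi}\big(\cL(e^{p\,\cdot}\phi)\big)_i=d_i'e^{p}\phi_{i+1}+d_ie^{-p}\phi_{i-1}+(c_i-d_i'-d_i)\phi_i.
\end{gather*}

\begin{defn}[\cite{BN,LZ}]
For $n\in\Z$, let $\cA_n$ be the set of positive sequences $(\phi_i)_{i\ge n}$ such that $\ln\phi_i=o(i)$ as $i\to+\infty$ and the ratios $\phi_{i+1}/\phi_i$, $\phi_i/\phi_{i+1}$ are bounded. For $p\in\R$ put
\begin{align*}
\underline{\lambda_1}(p,n)&=\sup\{\lambda:\ \exists\,\phi\in\cA_n,\ (L_p\phi)_i\ge\lambda\phi_i\ \text{for all }i>n\},\\
\overline{\lambda_1}(p,n)&=\inf\{\lambda:\ \exists\,\phi\in\cA_n,\ (L_p\phi)_i\le\lambda\phi_i\ \text{for all }i>n\}.
\end{align*}
\end{defn}

Restricting test functions shows that $\underline{\lambda_1}(p,n)$ is nondecreasing and $\overline{\lambda_1}(p,n)$ is nonincreasing in $n$. Let $\uH(p)$ and $\oH(p)$ be their respective limits as $n\to+\infty$, taken in $[-\infty,+\infty]$, and set
\[
\uw=\inf_{p>0}\frac{\uH(-p)}p,\qquad\ow=\inf_{p>0}\frac{\oH(-p)}p.
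\]
These are the speeds of \cite{LZ}. They are written there as minima, but we do not need the infima to be attained.

\begin{prop}\label{pH}
We have $\uw>0$. If $0<\omega<\uw$, then there is $\eta>0$ with the following property: for every $p\in\R$ there are $n\in\Z$ and $\phi\in\cA_n$ such that
\begin{equation}\label{test}
(L_{-p}\phi)_i\ge(\omega p+2\eta)\phi_i\quad\text{for all }i>n.
\end{equation}
\end{prop}

The theorem to be proved is \cite[Theorem 2.1]{LZ}.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)} and let $u$ solve \eqref{eq}.

{\rm 1)} If $\omega>\ow$, then $\displaystyle\lim_{t\to+\infty}\sup_{i\ge\omega t}u_i(t)=0$.

{\rm 2)} If $0\le\omega<\uw$, then $\displaystyle\lim_{t\to+\infty}\sup_{0\le i\le\omega t}|u_i(t)-1|=0$.
\end{thm}

\section{Proof of the propositions in Section 2}

\begin{proof}[Proof of Proposition \ref{pf}]
Part 1) holds because $|f(i,s)-c_is|\le Ks^{1+\gamma}$ with $K$ independent of $i$. For part 2), note that $c_i\ge c_*:=2\inf_kf(k,1/2)>0$. Hence $f(i,s)/s\ge c_*/2$ for $0<s\le\delta(c_*/2)$. The function $s\mapsto\inf_if(i,s)$ is Lipschitz and positive on $(0,1)$, so it has a positive minimum on every compact subinterval.
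\end{proof}

The next lemma contains all the estimates on $A$ and $\cL$ that the subsolutions require. A Gaussian $g_i=e^{-\alpha(i-\xi)^2}$ with $0<\alpha\le1$ satisfies its hypothesis with $r=2\alpha(i-\xi)$.

\begin{lem}\label{calc}
Let $g$ be a positive sequence, and suppose that at a site $i$
\[
g_{i\pm1}=e^{\mp r-\alpha}g_i,\qquad r\in\R,\quad0\le\alpha\le1.
\]
Then:
\begin{itemize}
\item[(a)] $(Ag)_i/g_i\ge-2D(\alpha+|r|)$;
\item[(b)] $(\cL g)_i/g_i\ge(Ag)_i/g_i\ge\uD e^{|r|-1}-2D$;
\item[(c)] $(\cL g)_i/g_i\ge\varepsilon_0-2D\alpha$ if $|i|\ge n_0$;
\item[(d)] if $\phi$ is positive and $(L_{-p}\phi)_i\ge\lambda\phi_i$, then
\[
\frac{(\cL(g\phi))_i}{g_i\phi_i}\ge\lambda-(\alpha+|r-p|)(|\lambda|+2D).
\]
\end{itemize}
\end{lem}

\begin{proof}
We have
\[
(Ag)_i/g_i=e^{-\alpha}(d_i'e^{-r}+d_ie^{r})-d_i'-d_i.
\]
The expression in parentheses is at least each of $(d_i'+d_i)e^{-|r|}$, $\uD e^{|r|}$ and $2\sqrt{d_i'd_i}$. Together with $e^{-x}\ge1-x$ and (H3), these bounds give (a), (b) and (c) respectively.

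For (d), put $b=d_i'+d_i-c_i\le2D$ and $\sigma=\alpha+|r-p|$. Then
\begin{align*}
\frac{(\cL(g\phi))_i}{g_i\phi_i}
&\ge e^{-\sigma}\Big(d_i'e^{-p}\frac{\phi_{i+1}}{\phi_i}+d_ie^{p}\frac{\phi_{i-1}}{\phi_i}\Big)-b\\
&\ge e^{-\sigma}(\lambda+b)-b=\lambda-(1-e^{-\sigma})(\lambda+b)\ge\lambda-\sigma(|\lambda|+2D).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{pH}]
Apply Lemma \ref{calc}(b),(c) to $g_i=e^{-pi}$, for which $\alpha=0$ and $r=p$. This amounts to using the test function $\phi\equiv1$, and it gives
\[
\uH(-p)\ge\max\{\varepsilon_0,\ \uD e^{|p|-1}-2D\}\quad\text{for all }p\in\R.
\]
Hence $\uw>0$. Now take $\omega_1\in(\omega,\uw)$. The inequality $\uH(-p)\ge\omega_1p$ holds for $p>0$ by the definition of $\uw$, and for $p\le0$ because $\uH>0$. Averaging it with $\uH(-p)\ge\varepsilon_0$, we obtain
\[
\uH(-p)\ge\omega p+3\eta\quad\text{for all }p\in\R,\qquad\text{where }3\eta:=(1-\omega/\omega_1)\varepsilon_0.
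\]
The definition of $\uH$ now yields \eqref{test}.
\end{proof}

\section{Proof of the spreading property}

\subsection{Maximum principle}

\begin{lem}\label{mp}
Let $z_i$, $i\in\Z$, be Lipschitz functions on $[0,T]$ with a common upper bound and with $z_i(0)\le0$. Suppose that, for each $i$, we have $\dot z_i\le(Az)_i+Mz_i$ at almost every time at which $z_i>0$. Then $z\le0$.
\end{lem}

\begin{proof}
The function $Z(t)=\sup_iz_i^+(t)$ is bounded and measurable, and $\frac d{dt}z_i^+\le(2D+M)Z$ almost everywhere. Thus $Z(t)\le(2D+M)\int_0^tZ$, and Gronwall's inequality gives $Z=0$.
\end{proof}

We call $v$ a \emph{subsolution} on $[0,T]$ if each $v_i:[0,T]\to[0,1]$ is Lipschitz and $\dot v_i\le(Av)_i+f(i,v_i)$ almost everywhere. For a subsolution $v$ and $s\ge0$, Lemma \ref{mp} applied to $v(t)-u(s+t)$ shows that
\begin{equation}\label{cp}
v(0)\le u(s)\quad\Longrightarrow\quad v(t)\le u(s+t)\ \text{ for }0\le t\le T.
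\end{equation}

\subsection{The first part of Theorem \ref{main}}\label{upper}

This is the usual argument with an exponential supersolution, as in \cite{BN,LZ}. Let $\omega>\max\{\ow,0\}$; we shall see in Section \ref{end} that $\ow>0$. There are $p>0$, $\lambda\in(0,\omega p)$, $n\in\Z$ and $\phi\in\cA_n$ such that $(L_{-p}\phi)_i\le\lambda\phi_i$ for $i>n$. Put
\[
w_i(t)=K\phi_ie^{\lambda t-pi},\qquad i\ge n,
\]
with $K$ so large that $w_n(0)\ge1$ and $w_i(0)\ge u_i(0)$ for all $i\ge n$.

Let $z_i=u_i-w_i$ for $i\ge n$ and $z_i=0$ for $i<n$. Then $z_i\le0$ for $i\le n$. For $i>n$ we have $\dot w_i\ge(\cL w)_i$ and $\dot u_i\le(\cL u)_i$, so $\dot z_i\le(\cL z)_i$. Lemma \ref{mp} gives $z\le0$. Therefore, for large $t$,
\[
\sup_{i\ge\omega t}u_i(t)\le K\sup_{i\ge\omega t}\phi_ie^{-(p-\lambda/\omega)i}.
\]
The right side tends to $0$ because $\ln\phi_i=o(i)$.

\subsection{A Harnack-type inequality}

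The following Gaussian bound comes from iterating the computation behind \cite[Theorem 4.1]{LZ}.

\begin{lem}\label{gauss}
For $s\ge0$, $\tau>0$ and $i,k\in\Z$,
\[
u_i(s+\tau)\ge u_k(s)\exp\Big(-2D\tau-\frac{(i-k)^2}{\uD\tau}\Big).
\]
In particular, $u_i(t)>0$ for all $i$ and all $t>0$.
\end{lem}

\begin{proof}
Since $u\ge0$ and $f\ge0$, the functions $U_i(\tau)=e^{2D\tau}u_i(s+\tau)$ satisfy $\dot U_i\ge\uD U_{i\pm1}\ge0$. Induction on $m=|i-k|$ gives $U_i(\tau)\ge u_k(s)(\uD\tau)^m/m!$. Finally, $m!/(\uD\tau)^m\le(m/(\uD\tau))^m\le e^{m^2/(\uD\tau)}$.
\end{proof}

\subsection{Gaussian subsolutions}

We begin with Gaussians at rest.

\begin{prop}\label{rest}
{\rm 1)} For every $i\in\Z$, $u_i(t)\to1$ as $t\to+\infty$.

{\rm 2)} For every $\theta\in(0,1)$ there are constants $J$ and $C_0$ such that
\[
u_j(t)\ge\theta\quad\text{whenever}\quad j\ge J,\ \ s>0,\ \ t\ge s+C_0\big(1+|\ln u_j(s)|\big).
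\]
\end{prop}

\begin{proof}
Fix $\theta\in(0,1)$ and put $\mu=\mu(\theta)$, $\rho=\mu/(8D)$ and $R_0=1+\ln(2D/\uD)$. Take any $\alpha>0$ so small that
\[
\alpha\le\min\Big\{1,\rho,\frac{\varepsilon_0}{8D}\Big\},\qquad e^{-\rho^2/(4\alpha)}\le\delta(\varepsilon_0/2),\qquad\frac\rho{2\alpha}\ge n_0,
\]
and let $J=n_0+R_0/(2\alpha)$. Suppose that $j=0$ or $j\ge J$, and let $g_i=e^{-\alpha(i-j)^2}$. We claim that for all $i\in\Z$ and $a\in(0,\theta]$,
\begin{equation}\label{Q}
Q:=\frac{(Ag)_i}{g_i}+\frac{f(i,ag_i)}{ag_i}\ge\kappa:=\min\Big\{\frac\mu2,\frac{\varepsilon_0}4\Big\}.
\end{equation}
To see this, we use Lemma \ref{calc} with $r=2\alpha(i-j)$.
\begin{itemize}
\item If $|r|\le\rho$, then (a) gives $Q\ge-4D\rho+\mu=\mu/2$.
\item If $|r|\ge R_0$, then (b) gives $Q\ge\mu$.
\item If $\rho<|r|<R_0$, then $ag_i\le e^{-r^2/(4\alpha)}\le\delta(\varepsilon_0/2)$. Moreover $|i|\ge n_0$: for $j=0$ we have $|i|>\rho/(2\alpha)$, and for $j\ge J$ we have $i>j-R_0/(2\alpha)$. So (c) gives $Q\ge\varepsilon_0-2D\alpha-\varepsilon_0/2\ge\varepsilon_0/4$.
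\end{itemize}

Let $s>0$, $\tau=1/(\uD\alpha)$ and $a_0=e^{-2D\tau}u_j(s)>0$. By \eqref{Q}, the function $v(t)=\min\{\theta,a_0e^{\kappa t}\}\,g$ is a subsolution. By Lemma \ref{gauss}, $v(0)\le u(s+\tau)$. Hence \eqref{cp} gives, for all $i$,
\[
u_i(t)\ge\theta e^{-\alpha(i-j)^2}\quad\text{if}\quad t\ge s+\tau+\frac{2D\tau+|\ln u_j(s)|}\kappa.
\]
Taking $i=j\ge J$ proves 2). Taking $j=0$ gives $\liminf_{t\to+\infty}u_i(t)\ge\theta e^{-\alpha i^2}$. Letting $\alpha\to0$ and then $\theta\to1$ proves 1).
\end{proof}

We now set the Gaussians in motion.

\begin{prop}\label{move}
Let $0<\omega<\uw$. For all large $j$ there are times $s_j>0$ such that, as $j\to+\infty$,
\[
s_j\le j/\omega+o(j)\qquad\text{and}\qquad\ln u_j(s_j)=o(j).
\]
\end{prop}

\begin{proof}
\emph{Step 1: Finitely many test functions.} Let $\eta$ be given by Proposition \ref{pH}. Choose $R\ge1$, and then $h\in(0,1/2]$, such that
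\begin{gather}
\uD e^{|r|-1}-2D\ge\omega|r|+\eta\quad\text{for }|r|\ge R-1,\label{R}\\
3h(\omega R+2\eta+2D)+2h\omega\le\eta.\label{h}
\end{gather}
For each $p$ in the finite set $P=h\Z\cap[-R,R]$, choose $\phi^p\in\cA_n$ satisfying \eqref{test}. We may use the same $n$ for all of them. None of these choices depends on $j$.

For large $j$, define the width
\[
\ell=\sqrt j+8h^{-2}\max\{|\ln\phi^p_i|:\ p\in P,\ n\le i\le2j\}.
\]
Then $\ell\to+\infty$, and $\ell=o(j)$ because $\ln\phi^p_i=o(i)$. We take $j$ so large that
\[
\ell>\max\{n,1/h\},\qquad(R+2)\ell<j,\qquad e^{-\ell}\le\delta(\eta).
\]
Put $\psi^p_i=\phi^p_i$ if $p\in P$ and $n\le i\le2j$, and put $\psi^p_i=1$ for all other $(p,i)\in h\Z\times\Z$. Thus $|\ln\psi^p_i|\le h^2\ell/8$ in all cases.

\smallskip
\emph{Step 2: The envelope.} Let $x(t)=(R+2)\ell+\omega t$, and define $T\in(0,j/\omega)$ by $x(T)=j$. For $0\le t\le T$, $i\in\Z$ and $p\in h\Z$, set
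\[
y=y_i(t)=\frac{i-x(t)}\ell,\qquad g^p_i(t)=e^{-\frac\ell2[y^2+(y-p)^2]},\qquad V_i(t)=\sup_{p\in h\Z}g^p_i(t)\psi^p_i.
\]
Consider the quantity
\[
\ln(g^p_i\psi^p_i)+\tfrac\ell2y^2=\ln\psi^p_i-\tfrac\ell2(y-p)^2.
\]
It never exceeds $h^2\ell/8$. It is at least $-h^2\ell/4$ when $p$ is a grid point nearest to $y$, and it is less than $-3h^2\ell/8$ when $|y-p|>h$. So the supremum is attained, every maximizing $p$ satisfies $|y-p|\le h$, and
\begin{equation}\label{size}
e^{-\ell-\frac\ell2y^2}\le V_i(t)\le e^{\ell-\frac\ell2y^2}.
\end{equation}
In particular, each $V_i$ is the maximum of finitely many smooth functions on $[0,T]$, and so it is Lipschitz.

\smallskip
\emph{Step 3: The inequality $\dot V\le\cL V-\eta V$.} Fix $i$ and a time $t\in(0,T)$ at which $V_i$ is differentiable. Let $p$ be a maximizing index at $(t,i)$, and put $r=2y-p$, so that $|r-p|\le2h$. Direct computation gives
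\[
\dot g^p_i=\omega r\,g^p_i,\qquad g^p_{i\pm1}=e^{\mp r-1/\ell}g^p_i.
\]
Since $V\ge g^p\psi^p$ everywhere, with equality at $(t,i)$, we have $\dot V_i=\omega rV_i$ and $(\cL V)_i\ge(\cL(g^p\psi^p))_i$. It is therefore enough to show that
\begin{equation}\label{key}
\frac{(\cL(g^p\psi^p))_i}{g^p_i\psi^p_i}\ge\omega r+\eta.
\end{equation}

If $|p|>R$, then $\psi^p\equiv1$ and $|r|\ge R-1$. So \eqref{key} follows from Lemma \ref{calc}(b) and \eqref{R}.

If $|p|\le R$, then $|y|\le R+1$, and hence
\[
n<\ell\le i\le j+(R+1)\ell<2j.
\]
Thus $\psi^p=\phi^p$ at the sites $i-1$, $i$ and $i+1$. We apply Lemma \ref{calc}(d) with $\lambda=\omega p+2\eta$ and $\alpha=1/\ell\le h$. By \eqref{h}, the left side of \eqref{key} is at least
\[
\omega p+2\eta-3h(\omega R+2\eta+2D)\ge\omega(p+2h)+\eta\ge\omega r+\eta.
\]

\smallskip
\emph{Step 4: Comparison.} Fix $k$ with $u_k(0)>0$, and let $\tau=4\ell/\uD$. Lemma \ref{gauss} and the inequality $(i-k)^2\le2(i-x(0))^2+2(x(0)-k)^2$ give
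\[
u_i(\tau)\ge e^{-C\ell-\frac\ell2y_i(0)^2}\quad\text{for all }i,
\]
where $C=|\ln u_k(0)|+8D/\uD+(R+2+|k|)^2\ge1$ does not depend on $j$.

Let $v=e^{-(C+1)\ell}V$. By \eqref{size}, we have $v(0)\le u(\tau)$ and $v\le e^{-\ell}\le\delta(\eta)$. By Step 3 and Proposition \ref{pf},
\[
\dot v_i\le(Av)_i+(c_i-\eta)v_i\le(Av)_i+f(i,v_i)
\]
almost everywhere, so $v$ is a subsolution on $[0,T]$. Since $y_j(T)=0$, \eqref{cp} and \eqref{size} yield
\[
1\ge u_j(\tau+T)\ge v_j(T)\ge e^{-(C+2)\ell}.
\]
Take $s_j=\tau+T\le j/\omega+4\ell/\uD$, and recall that $\ell=o(j)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

As $\uw>0$, it suffices to prove part 2) for $0<\omega<\uw$. Fix $\theta\in(0,1)$, and let $J$ and $C_0$ be given by Proposition \ref{rest}. Apply Proposition \ref{move} with a speed in $(\omega,\uw)$. It gives $j_0\ge J$ such that
\[
s_j+C_0\big(1+|\ln u_j(s_j)|\big)\le j/\omega\quad\text{for all }j\ge j_0.
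\]
By part 2) of Proposition \ref{rest}, $u_j(t)\ge\theta$ whenever $j_0\le j\le\omega t$. By part 1) of that proposition, the same bound holds at the finitely many sites $0\le j<j_0$ once $t$ is large. Since $u\le1$ and $\theta$ is arbitrary, part 2) of the theorem is proved.

Section \ref{upper} established part 1) for $\omega>\max\{\ow,0\}$. Suppose that $\max\{\ow,0\}<\omega<\omega'<\uw$ for some $\omega$ and $\omega'$. Then $u_i(t)$ would tend both to $0$ and to $1$, uniformly for $\omega t\le i\le\omega't$, which is impossible. Hence $\max\{\ow,0\}\ge\uw>0$. It follows that $\ow\ge\uw>0$, and so part 1) holds for every $\omega>\ow$. \qed

\begin{rem}
The bounds on the ratios $\phi_{i\pm1}/\phi_i$ in the definition of $\cA_n$ were never used, so the theorem remains true if they are dropped. Liang and Zhou also show that $\uw=\ow$ for almost periodic coefficients and for a class of stationary ergodic ones. These are separate statements about the eigenvalues, and we do not reprove them here.
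\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{AW} Aronson D G, Weinberger H F. Multidimensional nonlinear diffusion arising in population genetics. Adv. Math., 1978, 30: 33--76.
\bibitem{BN} Berestycki H, Nadin G. Spreading speeds for one-dimensional monostable reaction-diffusion equations. J. Math. Phys., 2012, 53: 115619.
\bibitem{BN2} Berestycki H, Nadin G. Asymptotic spreading for general heterogeneous Fisher-KPP type equations. Mem. Amer. Math. Soc., 2022, 280, no. 1381.
\bibitem{CIL} Crandall M G, Ishii H, Lions P L. User's guide to viscosity solutions of second order partial differential equations. Bull. Amer. Math. Soc., 1992, 27: 1--67.
\bibitem{E} Evans L C. The perturbed test function method for viscosity solutions of nonlinear PDE. Proc. Roy. Soc. Edinburgh Sect. A, 1989, 111: 359--375.
\bibitem{ES} Evans L C, Souganidis P E. A PDE approach to geometric optics for certain semilinear parabolic equations. Indiana Univ. Math. J., 1989, 38: 141--172.
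\bibitem{FT} Finkelshtein D, Tkachov P. The hair-trigger effect for a class of nonlocal nonlinear equations. Nonlinearity, 2018, 31; arXiv:1702.08076.
\bibitem{F} Fisher R A. The wave of advance of advantageous genes. Ann. Eugenics, 1937, 7: 355--369.
\bibitem{GF} G\"artner J, Freidlin M I. On the propagation of concentration waves in periodic and random media. Sov. Math. Dokl., 1979, 20: 1282--1286.
\bibitem{JZ} Jin Z, Zhou T. Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels. Preprint, 2026, arXiv:2606.15226.
\bibitem{KPP} Kolmogorov A N, Petrovsky I G, Piskunov N S. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. Moscow Univ. Math. Bull., 1937, 1: 1--25.
\bibitem{LZhao} Liang X, Zhao X. Spreading speeds and traveling waves for abstract monostable evolution systems. J. Funct. Anal., 2010, 259: 857--903.
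\bibitem{LZ} Liang X, Zhou T. Spreading speeds of KPP-type lattice systems in heterogeneous media. Commun. Contemp. Math., 2020, 22; arXiv:1809.08552. Statement numbers refer to the arXiv version.
\bibitem{LZ2} Liang X, Zhou T. Spreading speeds of nonlocal KPP equations in heterogeneous media. Preprint, 2018, arXiv:1807.06295.
\bibitem{NR} Nadin G, Rossi L. Transition waves for Fisher-KPP equations with general time-heterogeneous and space-periodic coefficients. Anal. PDE, 2015, 8: 1351--1377; arXiv:1603.00428.
\bibitem{W} Weinberger H F. On spreading speeds and traveling waves for growth and migration models in a periodic habitat. J. Math. Biol., 2002, 45: 511--548.
\end{thebibliography}

\end{document}
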